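\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{Counting Permutations with Any Number of Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\begin{document}
\maketitle

\begin{abstract}
We give a convergent series for the number of permutations of $[n]$
with $s$ runs up and down. It is also an asymptotic expansion to all
orders in $1/n$, uniformly in the whole range $1\le s\le n-1$.
Rounding the sum of its first $O(ns^2)$ terms gives the exact count.
\end{abstract}

\section{Introduction}
A \textit{run} of a permutation is a maximal block of consecutive
entries that is either increasing or decreasing. Thus
\[(4613572)\]
has the runs 46, 61, 1357 and 72. For $n\ge2$ a permutation of $[n]$
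has between $1$ and $n-1$ runs, and we write $P(n,s)$ for the number
that have $s$ of them. The triangle of these numbers begins
\[
\begin{matrix}
n\backslash s&1&2&3&4&5\\
2&2\\ 3&2&4\\ 4&2&12&10\\ 5&2&28&58&32\\ 6&2&60&236&300&122
\end{matrix}
\]
Canfield and Wilf \cite{cw} proved that
\begin{equation}\label{eq:cw}
P(n,s)=\sum_{k=0}^{s-1}\psi_k(n,s)(s-k)^n,
\end{equation}
where the $\psi_k$ are polynomials in $n$ and $\psi_0=2^{2-s}$. They
showed that this exact formula is also asymptotic, provided that
$s\le(1-\epsilon)n/\log n$. That range is a vanishing fraction of each
row of the triangle. Other exact formulas are known, as is a local
limit theorem near $s=2n/3$, and we review these in section
\ref{sec:surv}. We know of no earlier asymptotic formula that holds
across an entire row.

Here we remove the restriction on $s$. Put $m=n-s$ and
\begin{equation}\label{eq:G}
G(\zeta)=\frac{(\sinh u/u)^{n+2}}{(1+\cosh u)^2\cosh^m u},
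\qquad u^2=\zeta-\frac{\pi^2}{4}.
\end{equation}
This is even in $u$, so it is a meromorphic function of $\zeta$. On the
positive axis it has a single critical point $\rho$, which is its
minimum. Let $\kappa=G''(\rho)/G(\rho)$ and
\begin{equation}\label{eq:M}
M(n,s)=2\,n!\,G(\rho)\sqrt{\frac m\kappa}\;\frac{m^me^{-m}}{m!}.
\end{equation}
Our formula is
\begin{equation}\label{eq:main}
P(n,s)=M(n,s)\bigl(1+c_1(n,s)+c_2(n,s)+\cdots\bigr),
\qquad(1\le s\le n-1)
\end{equation}
with explicit terms $c_k$ that are defined in section \ref{sec:form}.
It has three properties.
\begin{itemize}
\item It is exact: the series converges absolutely for every $n$ and $s$.
\item It is asymptotic for all $s$ at once: stopping at $c_{6j}$ leaves
a relative error $O(n^{-j-1})$, with a constant depending only on $j$.
\item It can be cut off: after $O(ns^2)$ terms, the integer nearest to
the right side is $P(n,s)$.
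\end{itemize}
In particular,
\begin{equation}\label{eq:lead}
P(n,s)=M(n,s)\bigl(1+O(1/n)\bigr)\qquad\mbox{uniformly for }1\le s\le n-1,
\end{equation}
and the order of this error is best possible. Unlike (\ref{eq:cw}), our
series terminates only in the sense of rounding. On the other hand,
(\ref{eq:cw}) cannot serve in the whole range. We will prove that it is
asymptotic if and only if $2n/s-\log n\to+\infty$.

\section{Outline of this paper}
In section \ref{sec:int} we write $P(n,s)$ as an integral of $G$ and
locate the saddle point $\rho$. A uniform treatment must cope with both
ends of the row. When $s/n\to0$ the saddle point goes to infinity, and
when $s/n\to1$ it runs into the pole of order $m$ at $\zeta=0$.

In section \ref{sec:form} we introduce a variable $\tau$ in which $G$
resembles $e^{m\tau}\tau^{-m}$ both at the pole and at the saddle point.
Expanding the quotient gives (\ref{eq:main}), and we prove there that
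the series converges. Section \ref{sec:asym} shows that it is uniformly
asymptotic. In section \ref{sec:range} we find the exact range in which
(\ref{eq:cw}) is asymptotic.

Throughout, $n\ge2$ and $1\le s\le n-1$. The letters $C$ and $c$ denote
positive absolute constants, which may change from line to line. The
constants implied by $O$ and $\asymp$ are absolute unless a subscript
shows otherwise. We take $\Re u\ge0$, and write $M$ for $M(n,s)$.

\section{Finding an integral for $P(n,s)$}\label{sec:int}
The one combinatorial fact that we need is the identity of David and
Barton \cite[pp.~157--162]{db} (see also \cite[\S4]{st}). With the
Eulerian polynomial written out, it says that for $n\ge2$ and $0<x<1$,
\[
\sum_sP(n,s)x^s=\Bigl(\frac{1+x}2\Bigr)^{n-1}(1+\omega)^{n+1}
(1-t)^{n+1}\sum_{k\ge1}k^nt^k,
\]
where $\omega=\sqrt{(1-x)/(1+x)}$ and $t=(1-\omega)/(1+\omega)$. Put
$1/x=y=\cosh u$. Then $t=e^{-u}$, $(1+\omega)(1-t)=2\omega$ and
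$(1+x)\omega=\tanh u$. The classical partial fraction expansion
$\sum_k k^ne^{-ku}=n!\sum_{j\in\mathbb Z}(u+2\pi ij)^{-n-1}$ now gives
\begin{equation}\label{eq:row}
\sum_sP(n,s)y^{n-1-s}=\frac{4\,n!}{(1+y)^2}\sum_{j\in\mathbb Z}
\Bigl(\frac{\sinh u}{u+2\pi ij}\Bigr)^{n+1},
\end{equation}
which extends to complex $u$ by analytic continuation.

We want the coefficient of $y^{m-1}$. As $u$ goes from $1-\pi i$ to
$1+\pi i$, the point $y$ winds once around $0$. Apply Cauchy's formula,
and translate $u$ by $2\pi ij$ in the $j$th term. The segments join to
form a line, and since $d\zeta=2u\,du$ we get
\begin{equation}\label{eq:int}
P(n,s)=\frac{2\,n!}{2\pi i}\int_{\Re u=1}G(\zeta)\,d\zeta .
\end{equation}
The poles of $G$ are at $u=\pm\pi i/2,\pm3\pi i/2,\dots$, that is, at
$\zeta=0,-2\pi^2,\dots$.

We will use two further descriptions of $G$. The first is suited to
large $u$. Directly from (\ref{eq:G}),
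\begin{equation}\label{eq:A}
G=2^{-s}e^{su}u^{-n-2}A(e^{-u}),\qquad
A(t)=\frac{(1-t)^4(1-t^2)^{n-2}}{(1+t^2)^m}.
\end{equation}
The Taylor coefficients of $\log A(t)$ are real and are all $O(n)$.

The second is suited to bounded $u$. If $y\notin(-\infty,-1]$, then
$\cosh u=y$ has a solution with $|\Im u|<\pi$, unique up to sign. So
$\zeta$ and $g(y)=\sinh u/u$ are analytic functions of $y$ there, and
$dy/d\zeta=g/2\ne0$. For $y>1$, integrate $1/(t(\cosh t-y))$ around the
strip $|\Im t|\le\pi$. The residues at $t=0,\pm u$ give
\begin{equation}\label{eq:g}
\int_0^\infty\frac{dt}{(\pi^2+t^2)(y+\cosh t)}
=\frac1{2(y-1)}-\frac1{u\sinh u}=\frac{g'(y)}{g(y)}-\frac1{2(1+y)}.
\end{equation}
On integrating from $y=1$ and continuing analytically, we find that
\begin{equation}\label{eq:prod}
g(y)=\sqrt{\frac{1+y}2}\,\exp\int_0^\infty
\log\Bigl(\frac{y+\cosh t}{1+\cosh t}\Bigr)\frac{dt}{\pi^2+t^2}.
\end{equation}

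\begin{lemma}\label{lem:saddle}
The function $G$ has exactly one critical point $\rho$ in $(0,\infty)$,
and its minimum on that interval is attained there. Moreover
\[
\rho\asymp\frac{mn}{s^2},\qquad \rho^2\kappa\asymp m,\qquad
\rho^2\kappa=m\bigl(1+O(m/n)\bigr).
\]
\end{lemma}
\pf As $\zeta$ increases from $0$ to $\infty$, so does $y$. By
(\ref{eq:g}) we have $y\,\frac{d}{dy}\log G=\phi(y)-m$, where
\[
\phi(y)=\frac{n-2}2\,\frac y{1+y}
+(n+2)\int_0^\infty\frac y{y+\cosh t}\,\frac{dt}{\pi^2+t^2}.
\]
This increases strictly from $0$ to $n$, which proves the first
assertion. Let $y_0$ and $u_0$ be the values of $y$ and $u$ at
$\zeta=\rho$.

Suppose first that $y_0$ exceeds a sufficiently large constant. By
(\ref{eq:A}), the first two derivatives of $\log G$ with respect to $u$ are
\[
s-\frac{n+2}u+O(ne^{-u})\qquad\mbox{and}\qquad\frac{n+2}{u^2}+O(ne^{-u}).
\]
Hence $s\asymp n/u_0$, $m\asymp n$, $\rho\asymp u_0^2$ and
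$\kappa\asymp n/u_0^4$. The three estimates follow.

For bounded $y>0$ we have $\phi\asymp ny$, $n-\phi\asymp n$,
$\phi'\asymp n$ and $\phi''=O(n)$. Also $\zeta\asymp y$, and
$\zeta g/(2y)$ is both $\asymp1$ and $1+O(y)$. So if $y_0$ is bounded,
then $s\asymp n$ and $\rho\asymp y_0\asymp m/n$, while
\[
\rho^2\kappa=y_0\phi'(y_0)\Bigl(\frac{\rho\,g(y_0)}{2y_0}\Bigr)^2
\]
is both $\asymp m$ and $m+O(ny_0^2)$. $\Box$

\section{The formula for $P(n,s)$}\label{sec:form}
Let $b=2+2s\rho/m$, let $r$ be the positive root of $r+r^2/b^2=\rho$,
and put
\[
\gamma=\frac{\sqrt{m/\kappa}}{2\rho-r},\qquad
p=4|\gamma-1|+\min(1,r),\qquad a=\frac{\gamma-1}p .
\]
Then $|a|\le1/4$, and
\begin{equation}\label{eq:sizes}
b\asymp\frac ns,\qquad b^2\asymp1+\rho,\qquad r\asymp\rho,\qquad
p\asymp\frac r{b^2}\asymp\frac mn .
\end{equation}
The first two of these come straight from Lemma \ref{lem:saddle}. Next,
$r/b^2\le\rho/b^2=O(m/n)$, so $r=\rho/(1+r/b^2)$ is both $\asymp\rho$ and
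$\rho(1+O(m/n))$. The Lemma then gives $\gamma=1+O(m/n)$ and
$\min(1,r)\asymp m/n$, and the last estimate follows.

We relate $\zeta$ to new variables $\tau$ and $z$ by
\begin{equation}\label{eq:map}
v=1+p(\tau-1),\qquad z=1-\frac1v,\qquad \xi=r\tau(1+az),\qquad
\zeta=\xi+\frac{\xi^2}{b^2}.
\end{equation}
The parameters have been chosen so that at $\tau=1$, where $z=0$, we have
\begin{equation}\label{eq:match}
\zeta=\rho,\qquad \frac{d\zeta}{d\tau}=(2\rho-r)(1+ap)=\sqrt{m/\kappa}.
\end{equation}
The factor $\tau$ in $\xi$ matches the pole of $G$ at $0$. The quadratic
term in $\zeta$ keeps $\Re u$ bounded on vertical lines of the
$\tau$-plane, and this is what will make the series converge.

Define numbers $h_k$ by the Taylor expansion
\begin{equation}\label{eq:H}
H(z)=\sqrt{\frac\kappa m}\,\frac{d\zeta}{d\tau}\,
\frac{G(\zeta)}{G(\rho)}\,\tau^me^{-m(\tau-1)}=\sum_{k\ge0}h_kz^k ,
\end{equation}
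and put
\[
\Lambda(f)=\frac{m!}{m^m}\,\frac1{2\pi i}
\int_{1-i\infty}^{1+i\infty}e^{m\tau}\tau^{-m}f\,d\tau,
\qquad w_k=\Lambda(z^k).
\]
By Jordan's lemma, $w_k$ is $m!/m^m$ times the sum of the residues of
$e^{m\tau}\tau^{-m}z^k$. Its only possible poles are $0$ and $1-1/p$, so
$w_k$ is a finite elementary sum. We have $h_0=w_0=1$. The terms of
(\ref{eq:main}) are
\[c_k(n,s)=h_kw_k .\]

\begin{theorem}\label{thm:exact}
For all $n\ge2$ and $1\le s\le n-1$, the series (\ref{eq:main}) converges
absolutely to $P(n,s)$. There is an absolute constant $B$ such that, for
every integer $L\ge1$,
\begin{equation}\label{eq:tail}
M(n,s)\sum_{k>L}|c_k(n,s)|\le\Bigl(\frac{Bns^2}{L}\Bigr)^{(n-1)/2}.
\end{equation}
Hence $P(n,s)$ is the integer nearest to $M(n,s)\sum_{k=0}^Lc_k(n,s)$
whenever $L\ge5Bns^2$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:exact}}
We first bound $H$ on a disc larger than $|z|<1$. Then we show that
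$P(n,s)=M\Lambda(H)$, and finally we apply $\Lambda$ term by term. It is
convenient to write $D(\zeta)=\zeta^mG(\zeta)$, which is analytic and
nonzero at $0$.

\subsection{Bounding the function $H$}
The half plane $\Re v\ge1/3$ corresponds to the disc $|z+1/2|\le3/2$,
with $v=\infty$ going to $z=1$.

\begin{lemma}\label{lem:H}
For $\Re v\ge1/3$ the function $H$ is analytic, and
\[M|H|\le(Cs)^n|v|^{-s-1}.\]
\end{lemma}
\pf Since $(\tau-1)z=\tau-1-z/p$, we have
\begin{equation}\label{eq:xi}
\xi/r=1+(1+a)(\tau-1)+a(1-1/p)z .
\end{equation}
In our half plane $|az|\le1/2$ and $\Re(\tau-1)\ge-2/(3p)$, so
\[\Re\xi/r\ge1-\frac5{6p}-\frac12\Bigl|1-\frac1p\Bigr|.\]
If $p\ge1$ this gives $\Re\xi\ge r/6$. If $p<1$ then $r\le p$, and it
gives $\Re\xi\ge-4/3$. In either case, because $b\ge2$,
\begin{equation}\label{eq:im}
\Im\zeta=(1+2\Re\xi/b^2)\Im\xi,\qquad 1+2\Re\xi/b^2\ge1/3 .
\end{equation}
Thus $\Re\zeta\ge-\frac43-\frac94(\Im\zeta)^2$. In terms of $u$ this
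implies $(1-9(\Re u)^2)(\Im u)^2\le(\Re u)^2+4$, and therefore
\begin{equation}\label{eq:away}
\Re u>1/4\qquad\mbox{or}\qquad|\Im u|\le4 .
\end{equation}
So $u$ stays at distance at least $1/4$ from the zeros of $\cosh u$ other
than $\pm\pi i/2$, and $|\zeta/\cosh u|\le C(1+|\zeta|)e^{-\Re u}$. From
\[
D(\zeta)=\Bigl(\frac{\sinh u}u\Bigr)^{n-2}
\Bigl(\frac{\cosh u-1}{u^2}\Bigr)^2\Bigl(\frac\zeta{\cosh u}\Bigr)^m
\]
we see that $D(\zeta)$ is analytic in our region, and that
\begin{equation}\label{eq:D}
|D(\zeta)|\le C^ne^{s\Re u}(1+|\zeta|)^{m-1-n/2}.
\end{equation}

The real part of a principal square root does not decrease when a
positive number is added under the root. Hence
\begin{equation}\label{eq:reu}
\Re u\le\Re\sqrt{\zeta+b^2/4}=\Re\xi/b+b/2 .
\end{equation}
Now $sr/b\le m/2$, so $\sigma=(1+a)sr/b$ lies between $0$ and $m$. Both
$sb$ and $m/p$ are $O(n)$. Thus (\ref{eq:xi}) and (\ref{eq:reu}) give
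\begin{equation}\label{eq:exp}
s\Re u-m\Re(\tau-1)\le Cn-(m-\sigma)\Re(\tau-1)\le Cn .
\end{equation}

We turn to the algebraic factors. By (\ref{eq:sizes}) and (\ref{eq:xi}),
$\xi=(1+a)(r/p)v+O(b^2)$ with $r/p\asymp b^2$, and $d\xi/d\tau=O(r)$.
Also $\Re(1+\xi/b^2)\ge2/3$. It follows that $|1+\xi/b^2|\asymp|v|$, and
then that
\begin{equation}\label{eq:alg}
|\zeta/\tau|\asymp r|v|,\qquad d\zeta/d\tau=O(r|v|),\qquad
1+|\zeta|\asymp b^2|v|^2 .
\end{equation}
For the last lower bound when $|v|$ is bounded, note that $b\asymp1$ if
$p<1$, while $|\xi|\ge r/6\ge cb^2$ if $p\ge1$.

In particular $\zeta/\tau$ does not vanish, so
$\tau^mG(\zeta)=(\tau/\zeta)^mD(\zeta)$ is analytic, and so is $H$.
Combining (\ref{eq:D}), (\ref{eq:exp}) and (\ref{eq:alg}),
\[
M|H|\le C^nn!\,(b|v|)^{2m-2-n}(r|v|)^{1-m}
=C^n\,\frac{n!}{b^n}\Bigl(\frac{b^2}r\Bigr)^{m-1}|v|^{-s-1}.
\]
Finally, $n!/b^n\le(Cs)^n$, $b^2/r\asymp n/m$ and $(n/m)^m\le e^n$. $\Box$

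\subsection{Summing the series}
\begin{lemma}\label{lem:LH}
We have $P(n,s)=M\Lambda(H)$.
\end{lemma}
\pf By the definitions, $M\Lambda(H)$ is the right side of
(\ref{eq:int}) with the contour replaced by the image of the line
$\Re\tau=1$. On that line $\xi\ne0$ and
$|\arg\xi|\le|\arg\tau|+|\arg(1+az)|<\pi$. So by (\ref{eq:im}) the image
avoids $(-\infty,0]$, which contains all the poles of $G$. Also
$\Im\zeta\to\pm\infty$ as $\Im\tau\to\pm\infty$. By (\ref{eq:away}) and
(\ref{eq:reu}), the distant parts of both contours lie in a vertical
strip of the $u$-plane to the right of $\Re u=1/4$. For fixed $n$ and
$s$, the function $G\,d\zeta/du$ decays like $|u|^{-n-1}$ in such a strip.
Cauchy's theorem shows that the two integrals agree. $\Box$

\medskip
On either of the lines $\Re v=1/3$ and $\Re v=1$ we have
$|v|\asymp1+|\Im v|$. Since
$\int_0^\infty t^{-d}e^{-x/t^2}dt=\frac12\Gamma(\frac{d-1}2)x^{-(d-1)/2}$,
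it follows that along these lines
\begin{equation}\label{eq:gam}
\int|v|^{-d}e^{-ck/|v|^2}|dv|\le C^n(n/k)^{(d-1)/2},
\qquad(2\le d\le n+2).
\end{equation}

Let $k\ge2$. Compute $h_k$ by Cauchy's formula on the circle
$|z+1/2|=3/2$. This is allowed because, by Lemma \ref{lem:H}, $H$ is
continuous on the closed disc. On the circle $\Re v=1/3$,
$|z|^2=1+1/(3|v|^2)$ and $|dz|=|dv|/|v|^2$. So Lemma \ref{lem:H} and
(\ref{eq:gam}), with $d=s+3$, give
\begin{equation}\label{eq:hk}
M|h_k|\le(Cs)^n(n/k)^{(s+2)/2}.
\end{equation}

To include the case $m=1$, integrate once by parts. For $f=H$ and for
$f=z^k$,
\[
\Lambda(f)=-\frac{m!}{m^{m+1}}\,\frac1{2\pi i}
\int_{1-i\infty}^{1+i\infty}e^{m\tau}\frac d{d\tau}(\tau^{-m}f)\,d\tau .
\]
On this line $\Re v=1$, $|z|^2=1-1/|v|^2$, $|v|\le C|\tau|$,
$dz/d\tau=p/v^2$ and $|d\tau|\le Cn|dv|$. Therefore
\begin{align}
\int\Bigl|\frac d{d\tau}(\tau^{-m}z^k)\Bigr|\,|d\tau|
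&\le C^n\int\bigl(|v|^{-m-1}+k|v|^{-m-2}\bigr)e^{-k/(4|v|^2)}|dv|
\nonumber\\
&\le C^n(n/k)^{(m-1)/2}.\label{eq:wk}
\end{align}
The product of the bounds (\ref{eq:hk}) and (\ref{eq:wk}) is
$(Cs)^n(n/k)^{(n+1)/2}$, which is summable in $k$. We may thus integrate
term by term, and we obtain $\Lambda(H)=\sum_kh_kw_k$ together with
\[M|c_k|\le(Cs)^n(n/k)^{(n+1)/2},\qquad(k\ge2).\]
Summing over $k>L$ gives (\ref{eq:tail}). If $L\ge5Bns^2$, the right side
of (\ref{eq:tail}) is at most $5^{-1/2}<1/2$. Theorem \ref{thm:exact} is
proved.

\section{The formula is asymptotic for every $s$}\label{sec:asym}
\begin{theorem}\label{thm:asym}
Uniformly for $1\le s\le n-1$, we have
$c_k(n,s)=O_k(n^{-\lceil k/6\rceil})$ for each $k$, and for each $j\ge0$,
\[
P(n,s)=M(n,s)\Bigl(\,\sum_{k=0}^{6j}c_k(n,s)+O_j(n^{-j-1})\Bigr).
\]
\end{theorem}
The case $j=0$ is (\ref{eq:lead}). To see that its error term is attained,
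take $s=1$. By (\ref{eq:A}), $u_0$ is then exponentially close to $n+2$,
and Stirling's formula gives $M(n,1)=2+2/n+O(n^{-2})$, whereas $P(n,1)=2$.

\subsection{Proof of Theorem \ref{thm:asym}}
We may assume that $n$ is large. We will estimate $H$ near $z=0$, move
the integrals to an arc of the circle $|\tau|=1$, and expand on that arc.
By Lemma \ref{lem:saddle},
\begin{equation}\label{eq:Msize}
M\asymp n!\,G(\rho)\rho/\sqrt m .
\end{equation}
Since $\rho$ lies between fixed powers of $n$, an error that is
exponentially small relative to $n!\,G(\rho)$ is also exponentially small
relative to $M$.

\subsection{Near the saddle point}
\begin{lemma}\label{lem:local}
There is an absolute constant $\delta_0>0$ such that on $|z|\le\delta_0$
we have $H=Je^E$, where $J=\sqrt{\kappa/m}\,d\zeta/d\tau=O(1)$, and $E$ is
analytic with $E=O(n|z|^3)$.
\end{lemma}
\pf The bound on $J$ follows from (\ref{eq:alg}), because
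$\sqrt{m/\kappa}\asymp r$. The remaining factor of $H$ is
\begin{equation}\label{eq:E}
\frac{D(\zeta)}{D(\rho)}\Bigl(\frac{\rho\tau}\zeta\Bigr)^me^{-m(\tau-1)}.
\end{equation}
For $|z|\le1/2$, (\ref{eq:sizes}) and (\ref{eq:xi}) give $m(\tau-1)=O(n)$
and $\xi-r=O(b^2|z|)$. Hence $\zeta-\rho=O((1+\rho)|z|)$ and
\begin{equation}\label{eq:near}
\frac\zeta{\rho\tau}=(1+az)\,\frac{b^2+\xi}{b^2+r}=1+O(|z|).
\end{equation}
On the disc $|\zeta-\rho|\le(1+\rho)/2$, the function
$\log(D(\zeta)/D(\rho))$ is analytic and $O(n)$. For bounded $\rho$ this
holds because $\sinh u/u$, $1+\cosh u$ and $\zeta/\cosh u$ have no zeros
or poles in $\Re\zeta\ge-1/2$. For large $\rho$ it follows from
(\ref{eq:A}) and $s\sqrt\rho=O(n)$.

So if $\delta_0$ is small, (\ref{eq:E}) has an analytic logarithm
$E=O(n)$ on $|z|\le\delta_0$, with $E(0)=0$. Near $z=0$,
\[E=\log\bigl(G(\zeta)/G(\rho)\bigr)-m(\tau-1-\log\tau).\]
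By (\ref{eq:match}) the quadratic terms cancel, and $E$ vanishes to the
third order. Schwarz's lemma finishes the proof. $\Box$

\medskip
Let $\tau=e^{i\theta}$. If $p|\theta|\le1/2$ then $|z|\le2p|\theta|$. Since
$np^2=O(m)$, we can fix an absolute constant $\delta_1\in(0,1/2]$ such that
\begin{equation}\label{eq:small}
|z|\le\delta_0\quad\mbox{and}\quad|E|\le m\theta^2/10
\qquad\mbox{whenever }p|\theta|\le\delta_1 .
\end{equation}

\subsection{Discarding the rest of the contour}
Given $\theta_0\in(0,\pi]$, let $\Lambda_0$ be defined like $\Lambda$, but
with the arc $\tau=e^{i\theta}$, $|\theta|\le\theta_0$, as its contour.

\begin{lemma}\label{lem:arc}
For large $n$ and every $s$, we can choose $\theta_0$ so that
$p\theta_0\le\delta_1$ and
\[
P(n,s)/M=\Lambda_0(H)+O(e^{-cn}),\qquad w_k=\Lambda_0(z^k)+O_k(e^{-cn}).
\]
\end{lemma}
\pf Cauchy's formula, applied to (\ref{eq:row}), gives
\begin{equation}\label{eq:circ}
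P(n,s)=\frac{4\,n!}{2\pi i}\oint_{|y|=y_0}\frac{g(y)^{n+1}}{(1+y)^2y^m}
\Bigl(1+\sum_{j\ne0}\Bigl(\frac u{u+2\pi ij}\Bigr)^{n+1}\Bigr)dy,
\end{equation}
where $|\Im u|\le\pi$. The term $1$ contributes
$\frac{2\,n!}{2\pi i}\int G\,d\zeta$. By (\ref{eq:prod}), on this circle
\begin{equation}\label{eq:max}
\Bigl|\frac{g(y)^{n+1}}{(1+y)^2y^m}\Bigr|
\le\frac{G(\rho)}{g(y_0)}\Bigl(\frac{|1+y|}{1+y_0}\Bigr)^{(n-3)/2},
\end{equation}
and $g(y_0)\ge g(0)=2/\pi$. Fix a sufficiently small constant
$p_0\le\delta_1/\pi$ and a sufficiently large constant $\rho_1$. There are
three cases.

\begin{enumerate}
\item ($p\le p_0$) Take $\theta_0=\pi$. Here $\rho$ and $y_0$ are small,
so in (\ref{eq:circ}) $u$ is close to $\pm\pi i/2$, and
$|u/(u+2\pi ij)|\le1/(2|j|)$. The sum over $j\ne0$ is $O(2^{-n})$, and by
(\ref{eq:max}) it can be discarded. What remains is $2\,n!$ times the
residue of $G$ at $0$. This equals $M\Lambda_0(H)$, since by
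(\ref{eq:near}) the circle $|\tau|=1$ maps to a small loop winding once
around $0$.

The difference $w_k-\Lambda_0(z^k)$ comes from the pole at $v=0$. On the
circle $|v|=1/2$ we have $\Re\tau\le1-1/(2p)\le-1$ and $|z|\le3$. So this
difference is $O_k(\sqrt m\,p^{-1}e^{-m/(2p)})=O_k(e^{-cn})$.

\item ($p>p_0$ and $\rho\le\rho_1$) Now $y_0$ lies in a fixed compact
subset of $(0,\infty)$. Put $y=y_0e^{it}$ in (\ref{eq:circ}). Then $u$ is
bounded, and $|u/(u+2\pi ij)|\le\min(1,C/|j|)$, so the sum over $j\ne0$ is
$O(1)$. If $|t|\le\pi/2$ then $|\Im u|\le\pi/2$, these ratios are at most
$1-c$, and the sum is $O(e^{-cn})$. For each fixed $\delta\in(0,\pi/2)$,
(\ref{eq:max}) lets us discard $|t|>\delta$. Thus
\begin{equation}\label{eq:short}
P(n,s)=\frac{2\,n!}{2\pi i}\int_{|t|\le\delta}G\,d\zeta+O(Me^{-cn}),
\end{equation}
with constants that depend on $\delta$.

\item ($p>p_0$ and $\rho>\rho_1$) Move the contour in (\ref{eq:int}) to
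the line $u=u_0(1+it)$. Since the coefficients of $\log A$ are real and
$O(n)$,
\[
\log\Bigl|\frac{A(e^{-u})}{A(e^{-u_0})}\Bigr|
\le Cn\sum_{k\ge1}e^{-ku_0}(1-\cos ku_0t)
\le Cnu_0^2e^{-u_0}\log(1+t^2).
\]
As $\rho_1$ is large, (\ref{eq:A}) gives $|G|\le G(\rho)(1+t^2)^{-n/4}$.
So (\ref{eq:short}) holds on this curve too.
\end{enumerate}

We finish cases 2 and 3 together. In both of them $m\asymp n$, and the
curve in (\ref{eq:short}) has the form $\zeta/\rho=1+i\mu t+O(t^2)$, with
$\mu>0$ and $\mu\asymp1$. By (\ref{eq:match}) and (\ref{eq:near}), the map
$\tau\mapsto\zeta/\rho$ is analytic and bounded on a fixed disc about $1$,
and its derivative at $1$ is positive and $\asymp1$. It is therefore
invertible on a fixed smaller disc, and the curve becomes
$\tau=1+i\mu't+O(t^2)$, with $\mu'>0$ and $\mu'\asymp1$.

Take $\theta_0=\mu'\delta$, and join the ends of the curve to
$e^{\pm i\theta_0}$ by segments. On the segments
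$\tau=1\pm i\theta_0+O(\delta^2)$, so by Lemma \ref{lem:local}
\[\log|G(\zeta)/G(\rho)|=-m\theta_0^2/2+O(n\delta^3).\]
Fix $\delta$ so small that this is at most $-cn$, and that
$p\theta_0\le\delta_1$ and $\theta_0\le1$. Cauchy's theorem then turns
(\ref{eq:short}) into the first assertion.

For the second, deform the line $\Re\tau=1$ into the arc together with
the two vertical half lines that leave its ends. No pole is crossed. On
the half lines $\Re v\ge1/2$, so $|z|\le1$. There we also have
$|\tau|\ge1$ and $|e^{m(\tau-1)}|=e^{-m(1-\cos\theta_0)}$. Their
contribution to $w_k$ is thus $O(e^{-cn})$. $\Box$

\subsection{The size of the terms and of the remainder}
Written out,
\[
\Lambda_0(f)=\frac{m!\,e^m}{2\pi m^m}\int_{-\theta_0}^{\theta_0}
f\,e^{-m(1-\cos\theta)}\,e^{im(\sin\theta-\theta)+i\theta}\,d\theta .
\]
The factor in front is $O(\sqrt m)$, and $1-\cos\theta\ge\theta^2/5$. For
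$f=z^k$ the integrand is
\[
(ip\theta)^ke^{-m(1-\cos\theta)}\bigl(1+O_k(|\theta|+m|\theta|^3)\bigr).
\]
When $k$ is odd its main part integrates to zero. So for every $k$ we have
$\Lambda_0(z^k)=O_k(p^km^{-\lceil k/2\rceil})$. Since $p\asymp m/n$, Lemma
\ref{lem:arc} gives
\[w_k=O_k(n^{-\lceil k/2\rceil}).\]

By Lemma \ref{lem:local}, each fixed Taylor coefficient of $J$ is bounded,
each one of $E$ is at most a constant times $n$, and $E$ has no terms
below $z^3$. Hence $h_k=O_k(n^{\lfloor k/3\rfloor})$. The integer
$\lceil k/2\rceil-\lfloor k/3\rfloor$ is at least $k/6$, and so
$c_k=O_k(n^{-\lceil k/6\rceil})$.

Finally, for fixed $L$ we claim that on the arc
\[
H(z)-\sum_{k<L}h_kz^k=O_L\bigl((n^{1/3}|z|)^Le^{m\theta^2/10}\bigr).
\]
If $|z|\le\frac12n^{-1/3}$ this is Cauchy's estimate, because $H=O(1)$ on
$|z|\le n^{-1/3}$. Otherwise each term on the left satisfies the bound by
itself, in view of (\ref{eq:small}). Applying $\Lambda_0$ gives
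\[
\Lambda_0(H)-\sum_{k<L}h_k\Lambda_0(z^k)
=O_L\bigl((n^{1/3}pm^{-1/2})^L\bigr)=O_L(n^{-L/6}).
\]
Take $L=6j+6$ and use Lemma \ref{lem:arc}. The terms with $6j<k<6j+6$ are
$O_j(n^{-j-1})$, and Theorem \ref{thm:asym} follows.

\section{When is the Canfield--Wilf formula asymptotic?}\label{sec:range}
We can now say exactly how far (\ref{eq:cw}) reaches. The boundary is near
$s=2n/\log n$, twice as far out as the range proved in \cite{cw}.

\begin{theorem}\label{thm:range}
Let $\lambda=ne^{-2n/s}$. As $n\to\infty$, uniformly for $1\le s\le n-1$,
\begin{equation}\label{eq:window}
\frac{2^{s-2}P(n,s)}{s^n}=e^{-2\lambda}+o(1).
\end{equation}
Thus $P(n,s)\sim s^n/2^{s-2}$ if and only if $\lambda\to0$. In that case,
for each $j\ge1$, the first $j$ terms of (\ref{eq:cw}) give $P(n,s)$ with
relative error $O(\lambda^{j/2})$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:range}}
Write $A(t)=\sum_k\alpha_kt^k$ and $q=e^{-n/s}$, so that $\lambda=nq^2$.
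Substitute (\ref{eq:A}) into (\ref{eq:int}), and use
$\frac{n!}{2\pi i}\int_{\Re u=1}e^{xu}u^{-n-1}du=\max(x,0)^n$. The result is
\begin{equation}\label{eq:ratio}
\frac{2^{s-2}P(n,s)}{s^n}=\sum_{k=0}^{s-1}\alpha_k\Bigl(1-\frac ks\Bigr)^n .
\end{equation}
For fixed $s$ the $\alpha_k$ are polynomials in $n$, and a representation
of the form (\ref{eq:cw}) is unique. So $\psi_k=2^{2-s}\alpha_k$.

For any fixed $R$ and large $n$, we have $A(t)=O_R(1)$ on $|t|=R/\sqrt n$.
Also $(1-k/s)^n\le q^k$. The $k$th term of (\ref{eq:ratio}) is therefore
\begin{equation}\label{eq:dom}
O_R\bigl((\sqrt\lambda/R)^k\bigr).
\end{equation}
With $R=2$ this proves the assertions about $\lambda\to0$.

To prove (\ref{eq:window}) it remains, after passing to subsequences, to
treat $\lambda\to\lambda_0\in(0,\infty]$. If $\lambda_0$ is finite, then
$s\sim2n/\log n$. Hence $(1-k/s)^n\sim q^k$ for each $k$, and
$A(qx)\to e^{-2\lambda_0x^2}$ uniformly for bounded complex $x$. The terms
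of (\ref{eq:ratio}) thus tend to the Taylor coefficients of
$e^{-2\lambda_0x^2}$. By (\ref{eq:dom}), with $R>\sqrt{\lambda_0}$, their
sum tends to $e^{-2\lambda_0}$.

Now let $\lambda\to\infty$. Since $G(\rho)$ is a minimum, it is at most the
value of $G$ at $u=n/s$, which is $2^{-s}e^n(s/n)^{n+2}A(q)$. From
(\ref{eq:lead}), (\ref{eq:Msize}), Lemma \ref{lem:saddle} and Stirling's
formula we get
\[
\frac{2^{s-2}P(n,s)}{s^n}\le C\sqrt{m/n}\,A(q)\le C(1-q^2)^{n-2}
\le Ce^{-\lambda}.
\]
This tends to $0$, as required. $\Box$

\section{Survey of the literature}\label{sec:surv}
The numbers $P(n,s)$ go back to Andr\'e \cite{an}. David and Barton
\cite{db} found their relation to the Eulerian polynomials. Besides
(\ref{eq:cw}), there are exact finite formulas due to Stanley \cite{st},
to Ma \cite{ma}, and to Carlitz \cite{ca}, the last as corrected by Fang,
Feng and Ma \cite{ffm}. Stanley's formula already determines the
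polynomials $\psi_k$, so we claim no novelty for (\ref{eq:ratio}).

The closest earlier asymptotic result is that of Canfield and Wilf
\cite{cw}. They also point out that asymptotic normality, together with
the log-concavity proved by B\'ona and Ehrenborg \cite{be}, yields a local
limit theorem through a result of Bender \cite{bender}. General theorems
on multivariate generating functions, such as those of Pemantle and Wilson
\cite{pw}, are designed for directions $s/n$ in a compact set on which the
saddle point does not degenerate. For descents in place of runs, Bercu,
Bonnefont, Fredes and Richou \cite{bbfr} give large deviation expansions of
any order.

Widom \cite{wi} proved a central limit theorem for the length of the
longest alternating subsequence, which differs from the number of runs by
at most one. The substitution $x=1/\cosh u$, and a saddle point analysis of
a sum like (\ref{eq:row}), appear in his paper, for $s=2n/3+O(\sqrt n)$.

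Three other ideas used here come from elsewhere. Temme \cite{te} obtained
uniform estimates for the Stirling numbers by transforming to a simpler
integrand with the same pole and saddle point. Expanding a Laplace
transform in powers of a variable that maps a half plane to a disc is the
basis of the Laguerre method of inversion; see Weeks \cite{we}. Saddle
point series that are both convergent and asymptotic were given for
classical orthogonal polynomials by L\'opez and Temme \cite{lt}.

We have not computed the constant $B$ of Theorem \ref{thm:exact}. Nor do
we know whether there is a comparably explicit formula that is asymptotic
for all $s$ and terminates without rounding.

\end{document}
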